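\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cc}{\mathfrak{c}}

\title[Incidence graphs and differential equations]{Incidence graphs and ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two solutions of an ordinary differential equation are incident if their graphs are tangent. Holland and Sparling showed that this relation makes the solution manifold of a third-order equation into a causal geometry, which determines the equation locally up to contact transformations. We show that neither the smooth structure nor the topology is needed, and that the order need not be three. For scalar equations of any order $n\ge3$ on small domains, every bijection of solution sets that preserves incidence in both directions is a diffeomorphism, and is induced by a unique contact transformation. The global version of this statement is false. In a complete metric space of real-analytic third-order equations, the generic equations all have the same abstract incidence graph, and this graph has non-Borel automorphisms.
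\end{abstract}

\maketitle

\section{Introduction}
This paper is about scalar ordinary differential equations
$$y^{(n)}=F(x,y,y',\dots,y^{(n-1)}),\qquad n\ge 3,$$
where $F$ is smooth on a nonempty open subset $U$ of the jet space $J^{n-1}$. Let $\M$ be the set of maximal solutions, and let $I_P$ be the interval of definition of $P\in\M$. Let $\T$ be the projection of $U$ to $J^1$, with coordinates $(x,y,p)$ and contact form $dy-p\,dx$. A solution lifts to a contact curve
$$\gamma_P=\{j^1_xP\mid x\in I_P\}\subset\T.$$
A \emph{contact equivalence} between two equations is a contact diffeomorphism $\T\to\T'$ that carries one family of curves onto the other. Distinct solutions $P,Q$ are \emph{incident} if $\gamma_P$ and $\gamma_Q$ meet. This relation makes the set $\M$ into a graph, the \emph{incidence graph} of the equation.

The study of tangency between neighboring solutions goes back to W\"unschmann \cite{Wunschmann}. For $n=3$, Chern \cite{Chern} found a conformal Lorentzian metric on $\M$ when the W\"unschmann invariant vanishes; see also \cite{FKN}. Holland and Sparling \cite{HS} removed this condition. They showed that incidence always defines a \emph{causal geometry}, a system of cones on $\M$ ruled by null geodesics. Their Theorem 1 is a local one-to-one correspondence between contact classes of third-order equations and isomorphism classes of causal geometries. The theory has since been carried to higher dimensions by Makhmali \cite{Makhmali} and by Kry\'nski and Makhmali \cite{KM}. Hwang and Li \cite{HwangLi} studied the cone structures of higher-order equations in the holomorphic setting, and the cone structures that come from scalar equations of any order are characterized in Frelik and Kry\'nski \cite[\S2.2]{FrelikKrynski}. In all of this work $\M$ is given as a manifold, and isomorphisms are diffeomorphisms.

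In some geometries the smooth structure is known to be redundant. Alexandrov \cite{Alexandrov} showed that a bijection of Minkowski space of dimension at least three that preserves null separation in both directions is affine. By Hawking, King and McCarthy \cite{HKM} and Malament \cite{Malament}, the chronological order of a distinguishing spacetime determines its smooth and conformal structures. B\"odi \cite{Bodi} proved that continuous collineations of smooth stable planes are smooth. These results start from a linear structure, an order, or a continuous map. The incidence graph of a differential equation supplies none of these: the relation is symmetric, and its cones need not be quadratic or close up.

Our first task is to show that locally the graph nevertheless determines everything. Like \cite{HS}, we localize in the jet space. The precise condition, called \emph{smallness}, is stated in Section \ref{Equations}; every equation is small near every point of its domain. In Section \ref{Incidence} the points of $\T$ are recovered from the cliques of the graph. The topology is recovered in Section \ref{Topology}, and the smooth and contact structures in Section \ref{Contact}. The outcome is the following theorem.

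\begin{theorem}\label{rigid}
Consider two small equations of orders $n,n'\ge3$. Let $\Phi:\M\to\M'$ be any bijection such that $P$ and $Q$ are incident if and only if $\Phi P$ and $\Phi Q$ are. Then $n=n'$, the map $\Phi$ is a diffeomorphism, and there is a unique contact equivalence $\psi:\T\to\T'$ with $\psi(\gamma_P)=\gamma_{\Phi P}$ for all $P$.
\end{theorem}

Thus two small equations are contact equivalent exactly when their incidence graphs are isomorphic. For $n=3$, the correspondence of \cite{HS} therefore remains one-to-one when causal geometries are identified under arbitrary incidence-preserving bijections. The range of $n$ cannot be enlarged, since for $n\le2$ the graph has no edges. The other half of the correspondence, which says what geometries occur, is contained in the works cited above and is not reproved here.

One would like to drop smallness, at least with the weaker conclusion that the equations are locally equivalent. Section \ref{Global} shows that this is impossible, already in order three. Let $\G$ be the space of entire functions $G$ on $\mathbb{C}^4$ that are real and satisfy $|G|\le1$ on $\R^4$. It is completely metrizable in the topology of locally uniform convergence on $\mathbb{C}^4$. For $G\in\G$ consider the equation
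\begin{equation}\label{EG}
y'''+y'=G(x,y,y',y'')
\end{equation}
on all of $J^2$. Its solutions are defined on $\R$. Write $\cc$ for the cardinality of $\R$.

\begin{theorem}\label{wild}
There is a comeager set $\G_0\subset\G$ with the following properties.
\begin{enumerate}
\item The equations \eqref{EG} with $G\in\G_0$ all have isomorphic incidence graphs.
\item Each of these graphs has $2^{\cc}$ automorphisms. In particular it has automorphisms that are not Borel maps.
\item For each $G_0\in\G_0$ there is $G\in\G_0$ such that no germ of the one equation is contact equivalent to a germ of the other.
\end{enumerate}
\end{theorem}

The proof uses the predimension method of Hrushovski \cite{Hrushovski}, with the weights that Tent \cite{Tent} used for generalized quadrangles. Characterizing an analytic structure by a dimension inequality, an existence property and a countability property is Zilber's idea \cite{Zilber}; see also \cite{TentZilber}. What is new is that a generic differential equation has these properties.

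\section{Differential equations of order $n$}\label{Equations}
An equation is \emph{small} if $U$ is bounded and $F$ extends smoothly to a set $I\times\R^n\supset U$, with $I$ a compact interval, in such a way that the following hold.
\begin{enumerate}[{\bf (S1)}]
\item Every solution $P$ of the extended equation is defined on $I$, and the set $I_P=\{x\mid j^{n-1}_xP\in U\}$ is an interval or is empty.
\item The difference of two distinct solutions of the extended equation has at most $n-1$ zeros in $I$, counted with multiplicity. So does every nonzero \emph{variation}, that is, every nonzero solution of the linearized equation along a solution.
\end{enumerate}

\begin{lemma}
Every point of the domain of an equation has arbitrarily small neighborhoods on which the equation is small.
\end{lemma}
\begin{proof}
Cut $F$ off to have compact support, leaving it unchanged near the point. Differences and variations then satisfy linear equations $v^{(n)}=\sum_{k<n}c_kv^{(k)}$ with $|c_k|\le L$ for a fixed $L$. Take $I$ of length $\ell$, where $L(\ell+\dots+\ell^n)<1$. If $v$ has $n$ zeros, Rolle's theorem gives $\sup|v^{(k)}|\le\ell^{n-k}\sup|v^{(n)}|$, which forces $v=0$. For $U$ take the jets, over a short open interval, of the solutions whose initial data lie in a small ball.
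\end{proof}

Until Section \ref{Global} all equations are small. Initial data identify the solutions of the extended equation with $\R^n$, and $\M$ with a bounded open subset of it. Tangent vectors are variations. By (S2), for distinct $x_1,\dots,x_m\in I$ the map
\begin{equation}\label{hermite}
P\longmapsto (j^{k_1-1}_{x_1}P,\dots,j^{k_m-1}_{x_m}P)\quad\text{is a submersion if }\ k_1+\dots+k_m\le n.
\end{equation}
We write $x(z)$ for the abscissa of $z\in J^1$. The \emph{pencil} of $z\in\T$ is the $(n-2)$-manifold
$$\M_z=\{P\in\M\mid z\in\gamma_P\}.$$
For $n=3$ the pencils are the null geodesics of \cite{HS}. By \eqref{hermite}, $\M_z\cap\M_w$ is nowhere dense in $\M_z$ when $w\ne z$.

Two distinct solutions of the extended equation \emph{touch} at $x\in I$ if they have the same $1$-jet there. Incidence means touching at a point of $I_P\cap I_Q$. Order three and the higher orders behave differently in one respect.

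\begin{lemma}\label{triangle}
Let $n=3$. If two solutions of the extended equation touch, they agree at no other point of $I$, and one lies above the other. If three solutions touch pairwise, they all touch at the same point.
\end{lemma}
\begin{proof}
The first statement is (S2). For the second, label the solutions so that $P\le Q\le R$. At the point where $P$ and $R$ touch, $Q$ agrees with both.
\end{proof}

Let $J_z$ be the set of points $w\neq z$ that lie with $z$ on some curve $\gamma_P$.

\begin{lemma}\label{join}
Let $n\ge4$. Then $J_z$ is open, and there is a constant $C$ such that $|w-z|\le C|x(w)-x(z)|$ for all $w\in J_z$.
\end{lemma}
\begin{proof}
By \eqref{hermite}, the map $(x,P)\mapsto j^1_xP$ is a submersion for $P\in\M_z$ and $x\in I_P\setminus\{x(z)\}$. The estimate holds because $y'$ and $y''$ are bounded on $U$.
\end{proof}

We use four standard facts about maps between Polish spaces \cite[14.12, 8.38, 24.14, 8.41]{Kechris}. A map with Borel graph is Borel. A Borel map has a continuous restriction to some comeager set. A map under which open sets have $F_\sigma$ preimages, such as the derivative of a differentiable function, is continuous at a dense set of points. Finally, a comeager subset of a product has comeager sections over a comeager set (the Kuratowski--Ulam theorem).

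\section{Incidence on the space of solutions}\label{Incidence}
A \emph{clique} is a set of pairwise incident solutions. Pencils are cliques, and this section shows that $\Phi$ preserves them. Since $\Phi$ is not assumed to be measurable, we rely on the following observation. The set of solutions incident with a given one is the projection of a locally closed set, so it is $\sigma$-compact. The same holds for any set defined by the existence of finitely many solutions satisfying finitely many incidences. The image of such a set under $\Phi$ has a definition of the same kind, and so is again $\sigma$-compact.

\begin{lemma}\label{neighbors}
Let $z\in\T$.
\begin{enumerate}
\item If $R\notin\M_z$, the members of $\M_z$ incident with $R$ form a meager subset of $\M_z$.
\item There are $Q_1,\dots,Q_N\in\M_z$ such that every solution incident with all of them lies in $\M_z$.
\end{enumerate}
\end{lemma}
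\begin{proof}
For $n=3$, Lemma \ref{triangle} shows that a solution outside $\M_z$ is incident with at most one member of $\M_z$. This gives both statements.

Let $n\ge4$. If $R\notin\M_z$ is incident with $Q\in\M_z$, they meet over some $x\ne x(z)$. For fixed $R$, such pairs $(Q,x)$ form a manifold of dimension $n-3$, by \eqref{hermite}. Its image in $\M_z$ is $\sigma$-compact and has measure zero, which proves (1). Likewise the tuples $(R,Q_1,x_1,\dots,Q_N,x_N)$ lie in a manifold of dimension $n+N(n-3)$. For $N>n$ this is less than $\dim\M_z^N$, so the manifold does not project onto $\M_z^N$. This proves (2).
\end{proof}

\begin{lemma}\label{cliques}
Every $\sigma$-compact clique is covered by countably many pencils.
\end{lemma}
\begin{proof}
It suffices to treat a compact clique. Remove all its relatively open subsets that are covered by countably many pencils. What has been removed is itself so covered, by the Lindel\"of property. The remainder $K$ is compact, and no nonempty relatively open subset of $K$ is so covered. Suppose that $K\ne\emptyset$. It has no isolated points.

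Consider a compact interval $J$ with rational endpoints, and disjoint closed rational balls $V,W\subset\M$ such that $J\subset I_P$ for all $P\in V\cup W$. The pairs in $(K\cap V)\times(K\cap W)$ that touch at a point of $J$ form a closed set. These countably many sets cover $K\times K$ off the diagonal. By Baire's theorem, one of them contains a product $A\times B$ of nonempty relatively open subsets of $K$.

Choose $P\in A$ and $P_j\to P$ in $A\setminus\{P\}$, and put $\varepsilon_j=|P_j-P|$. After passing to a subsequence, $(P_j-P)/\varepsilon_j$ converges in $C^1(I)$ to a nonzero variation $v$. Let $Q\in B$ and $f=Q-P$. The solutions $Q$ and $P_j$ touch at some $x_j\in J$, and along a subsequence $x_j\to x$. Then
$$f(x_j)=\varepsilon_j\bigl(v(x)+o(1)\bigr),\qquad f'(x_j)=O(\varepsilon_j).$$
Hence $Q$ touches $P$ at $x$. The zero of $f$ at $x$ has finite order, so
$$f(x_j)=O\bigl(|x_j-x|\,|f'(x_j)|\bigr)=o(\varepsilon_j).$$
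Therefore $v(x)=0$. Thus every $Q\in B$ passes through one of the finitely many points $j^1_xP$ with $x\in J$ and $v(x)=0$. So $B$ is covered by finitely many pencils, a contradiction.
\end{proof}

From now on $\Phi$ is as in Theorem \ref{rigid}, and primes refer to the second equation.

\begin{proposition}\label{points}
There is a unique bijection $\psi:\T\to\T'$ with $\Phi(\M_z)=\M'_{\psi(z)}$ for all $z$. Equivalently, $\psi(\gamma_P)=\gamma_{\Phi P}$ for all $P$. Moreover $\lfloor\frac{n-1}2\rfloor=\lfloor\frac{n'-1}2\rfloor$, and $n=3$ if and only if $n'=3$.
\end{proposition}
\begin{proof}
By Lemma \ref{neighbors}(2), $\M_z$ consists of the $Q_i$ and their common neighbors. So $\Phi(\M_z)$ is a $\sigma$-compact clique, and is covered by countably many pencils. For one of these, say $\M'_{z'}$, the set $\M_z\cap\Phi^{-1}(\M'_{z'})$ is not meager in $\M_z$. Every element of $\Phi^{-1}(\M'_{z'})$ is equal to or incident with each member of this set. By Lemma \ref{neighbors}(1) it lies in $\M_z$. So $\M'_{z'}$ is contained in the clique $\Phi(\M_z)$. Pencils are maximal cliques, again by Lemma \ref{neighbors}(1), so the two are equal. Distinct points have distinct pencils, and the argument applies also to $\Phi^{-1}$. This gives $\psi$.

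By (S2) and \eqref{hermite}, the largest number of points common to two distinct curves is $\lfloor\frac{n-1}2\rfloor$, so this number is preserved. It remains to distinguish order three from order four. Let $n=4$, and take distinct points $a,b$ on a curve $\gamma_Z$. The open set $J_a\cap J_b$ contains the other points of $\gamma_Z$, and hence a point $c\notin\gamma_Z$. Then $Z$ and the curves joining $c$ to $a$ and to $b$ form a triangle with three distinct vertices. Lemma \ref{triangle} excludes this in order three.
\end{proof}

\section{Recovering the topology}\label{Topology}
\begin{proposition}\label{homeo}
The maps $\Phi$ and $\psi$ are homeomorphisms. In particular $n=n'$.
\end{proposition}

By symmetry it is enough to prove continuity; the equality $n=n'$ then follows from invariance of domain. In each case we first obtain continuity somewhere, and then use the incidence relation to spread it.

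\subsection{Order at least four}
We begin by showing that $\psi$ is Borel. For distinct $z,\tilde z\in\T$, there is a nonempty open set contained in one of $J_z,J_{\tilde z}$ and disjoint from the other. To see this, assume $x(\tilde z)\le x(z)$ and apply Lemma \ref{join}.
\begin{itemize}
\item If $x(\tilde z)=x(z)$, the part of $J_z$ near $z$ misses $J_{\tilde z}$.
\item If $x(\tilde z)<x(z)$ and $J_{\tilde z}$ misses the plane $x=x(z)$, then it misses $J_z\cap\{x>x(z)\}$, because each $I_P$ is an interval.
\item Otherwise the open set $J_{\tilde z}$ contains a point $a\ne z$ of that plane, and a neighborhood of $a$ misses $J_z$.
\end{itemize}
Fix a countable dense set $D\subset\T$. Since $a\in J_z$ is equivalent to $z\in J_a$, the sets $J_a$ with $a\in D$ separate the points of $\T$. Also $\psi(J_a)=J'_{\psi(a)}$ is open. So the graph of $\psi$ is the Borel set
$$\{(z,z')\mid\text{for all }a\in D,\ z\in J_a\Leftrightarrow z'\in J'_{\psi(a)}\}.$$
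Consequently the restriction of $\psi$ to some comeager set $\T_0\subset\T$ is continuous.

Next note a consequence of (S2) and the boundedness of $\M'$:
\begin{itemize}
\item[$(*)$] If $Z'_j,Z'\in\M'$, and $n'$ distinct points of $\gamma_{Z'}$ are limits of sequences whose $j$th terms lie on $\gamma_{Z'_j}$, then $Z'_j\to Z'$.
\end{itemize}
Indeed, any cluster value of $Z'_j$ agrees with $Z'$ at $n'$ points.

Now let $z_j\to z$ in $\T$. Since $\T'$ is bounded, we may suppose that $\psi(z_j)\to\zeta\in J^1$, and must show that $\zeta=\psi(z)$. For $Z\in\M_z$, let $Z_j$ be the solution of the extended equation through $z_j$ whose derivatives of orders $2,\dots,n-1$ at $x(z_j)$ are those of $Z$ at $x(z)$. Then $Z_j\to Z$, and $Z_j\in\M_{z_j}$ for large $j$.

On the manifold of pairs $(x,Z)$ with $Z\in\M_z$ and $x\in I_Z$, the maps $j^1_xZ$ and $j^1_xZ_j$ are submersions away from $x=x(z)$ and $x=x(z_j)$ respectively. Preimages of meager sets under submersions are meager. So for a comeager set of pairs, none of these points lies in $\T\setminus\T_0$. By the Kuratowski--Ulam theorem there is a comeager set $\mathcal{Z}\subset\M_z$ such that, for each $Z\in\mathcal{Z}$, this holds for infinitely many $x\in I_Z$. For such $x$ and $Z$ we have $\psi(j^1_xZ_j)\to\psi(j^1_xZ)$. By $(*)$, $\Phi Z_j\to\Phi Z$. Since $\psi(z_j)\in\gamma_{\Phi Z_j}$, the extension of $\Phi Z$ to $I'$ passes through $\zeta$, for every $Z\in\mathcal{Z}$.

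Let $r=\lfloor\frac{n-1}2\rfloor$. Choose distinct $x_2,\dots,x_r$ in the domain of some member of $\M_z$. Take them different from $x(z)$, and different from $x(\psi^{-1}\zeta)$ if $\zeta\in\T'$. The map $Z\mapsto(j^1_{x_2}Z,\dots,j^1_{x_r}Z)$ is a submersion on $\M_z$ with fibers of dimension $n-2r\ge1$. By the Kuratowski--Ulam theorem again, there are distinct $Y,Z\in\mathcal{Z}$ whose curves share $z$ and further points over $x_2,\dots,x_r$. If $\zeta\neq\psi(z)$, then $\Phi Y$ and $\Phi Z$ touch at $r+1$ distinct points. This contradicts (S2), because $2r+2\ge n'$. So $\psi$ is continuous, and by $(*)$ so is $\Phi$.

\subsection{Order three}
For $w\in\T$ and $Z\notin\M_w$, at most one $Y\in\M_w$ is incident with $Z$. When it exists, denote it by $\sigma_w(Z)$. It is found by solving $j^1_xY=j^1_xZ$ for $(Y,x)$. The Jacobian determinant of this system is $v(x)(Y-Z)''(x)$, where the variation $v$ spans $T_Y\M_w$, and this is nonzero by (S2). So $\sigma_w(Z)$ is defined on an open set of pairs $(w,Z)$. Both it and its point of contact with $Z$ depend continuously on the pair. Clearly
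$$\Phi\,\sigma_w(Z)=\sigma_{\psi(w)}(\Phi Z).$$

{\em Continuity at some points of a pencil.} The coordinate $y''$ identifies $\M_z$ with an open subset of $\R$. By Lemma \ref{triangle}, its order is the pointwise order of the solutions. Fix $R_0\in\M_z$. Choose $b\in\gamma_{R_0}\setminus\{z\}$ and $Z_0<B<R_0$ in $\M_b$. Then choose $a\in\gamma_{Z_0}\setminus\{b\}$ and $A<Z_0$ in $\M_a$. Put
$$D(R_0)=\{R\in\M_z\mid\text{some }Z\in\M\text{ is incident with }A,\ B\text{ and }R\}.$$
The image of this set under $\Phi$ is $\sigma$-compact.

If $R>R_0$ in $\M_z$, then $A(x)<B(x)<R(x)$ for all $x\in I$. A solution that touches $B$ stays on one side of $B$, so it cannot meet both $A$ and $R$. Hence $D(R_0)\subset(-\infty,R_0]$. In the other direction, for $s$ near $x(b)$ put
$$Z_s=\sigma_{j^1_sB}(A),\qquad R_s=\sigma_z(Z_s).$$
At $s=x(b)$ these are the solutions $Z_0$ and $R_0$ chosen above. We have $R_s\in D(R_0)$. For $s\ne x(b)$ we have $R_s\neq R_0$, since otherwise $Z_s$, $B$ and $R_0$ would violate Lemma \ref{triangle}. By continuity $D(R_0)$ contains an interval $(R_0-\varepsilon,R_0]$.

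Fix $t\in\R$, and consider the open intervals $(R_0-\varepsilon,R_0)$ for all $R_0<t$ in $\M_z$. Countably many of them have the same union as all of them. The points $R_0<t$ outside this union have pairwise disjoint intervals, so they are countable. Thus $\M_z\cap(-\infty,t)$ is a countable union of sets $D(R_0)$, and its image is $\sigma$-compact. The same holds with the order reversed. Hence $\Phi$ takes open subsets of $\M_z$ to $\sigma$-compact sets. Applying this to $\Phi^{-1}$, we find that $\Phi|_{\M_z}$ is continuous at a dense set of points.

{\em Continuity on every pencil.} Continuity is now transported by perspectivities, as in the theory of topological polygons \cite{BodiKramer}. Call $(z,Z)$ \emph{good} if $\Phi|_{\M_z}$ is continuous at $Z$. Suppose that $Y$ and $Z$ are incident at $b$, that $w\in\gamma_Y\setminus\{b\}$, and that $z\in\gamma_Z\setminus\{b\}$. Near $Z$ in $\M_z$ we have $\Phi=\sigma_{\psi(z)}\circ\Phi\circ\sigma_w$. So if $(w,Y)$ is good, then $(z,Z)$ is good.

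Given any $(z,Z)$, choose successively
$$b\in\gamma_Z\setminus\{z\},\quad X\in\M_b\setminus\{Z\},\quad c\in\gamma_X\setminus\{b\},\quad Y\in\M_c\setminus\{X\},\quad w\in\gamma_Y\setminus\{c\}.$$
Move $Y$ slightly in $\M_w$ so that $(w,Y)$ is good. Replace $X$ by $\sigma_b(Y)$, and $c$ by the new point of contact. For $d\in\gamma_X\setminus\{b,c\}$ the pair $(d,X)$ is then good, and therefore so is $(z,Z)$.

{\em Continuity on $\M$ and $\T$.} Let $Z_j\to Z$ in $\M$, and let $Z^*\in\R^3$ be a cluster value of $\Phi Z_j$. Any $Y$ incident with $Z$ has the form $\sigma_w(Z)$. Then $\sigma_w(Z_j)\to Y$ in $\M_w$, so $\Phi\sigma_w(Z_j)\to\Phi Y$. Since $I'$ is compact, $Z^*$ equals or touches $\Phi Y$. So $Z^*$ equals or touches every solution incident with $\Phi Z$. Take two such solutions through a given point of $\gamma_{\Phi Z}$. By Lemma \ref{triangle}, $Z^*$ passes through that point. The point was arbitrary, so $Z^*=\Phi Z$, and $\Phi$ is continuous.

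Finally let $z_j\to z$, and approximate two distinct solutions $Y,Z\in\M_z$ by members of $\M_{z_j}$. Any cluster value of $\psi(z_j)$ is a point where $\Phi Y$ and $\Phi Z$ touch, and the only such point is $\psi(z)$. This completes the proof of Proposition \ref{homeo}.

\section{Recovering the contact structure}\label{Contact}
Smoothness will come from the rigidity of webs. The next lemma is a form of a theorem of Dufour and Jean \cite{DufourJean}. Applying it to the cones is in the spirit of Hawking's argument in \cite{HKM}.

\begin{lemma}\label{web}
Let $\Sigma,\Sigma'\subset\R^3$ be smooth surfaces whose normals have no vanishing component. Let $h_0,h_1,h_2$ be continuous injective real functions on the three coordinate projections of $\Sigma$, and suppose that $h_0\times h_1\times h_2$ maps $\Sigma$ into $\Sigma'$. Then the $h_i$ are smooth.
\end{lemma}
\begin{proof}
Locally
$$h_0(r)=g\bigl(h_1(\tau(r,s)),h_2(s)\bigr),$$
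where $g$ and $\tau$ are smooth and $\tau_s\ne0$. The function $h_1$ is locally monotone, hence differentiable almost everywhere. Given $r$, choose $s$ so that $h_1$ is differentiable at $\tau(r,s)$. Then $h_0$ is differentiable at $r$. By symmetry all three functions are differentiable everywhere, and
$$h_0'(r)=a(r,s)\,h_1'(\tau(r,s)),\qquad a=(\partial_1g)\bigl(h_1(\tau),h_2(s)\bigr)\,\tau_r.$$
Choosing $s$ so that $\tau(r,s)$ is a point of continuity of $h_1'$ shows that $h_0'$ is continuous at $r$. So all three functions are $C^1$.

Suppose they are $C^k$, with $k\ge1$. Then $a$ is $C^k$. Integrate the last identity against a bump function of $s$ with integral one, and substitute $t=\tau(r,s)$. This gives $h_0'(r)=\int b(r,t)h_1'(t)\,dt$, with $b$ of class $C^k$ and compactly supported in $t$. Hence $h_0$ is $C^{k+1}$, and by symmetry so are $h_1$ and $h_2$.
\end{proof}

Call the contact of $P,Q\in\M_z$ \emph{ordinary} if their second derivatives at $x(z)$ differ. For $\tilde P,\tilde Q$ near $P,Q$, the function $(\tilde P-\tilde Q)'$ then has a unique zero $x(\tilde P,\tilde Q)$ near $x(z)$, and it depends smoothly on the pair. The two solutions touch near $x(z)$ exactly when
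$$\Delta(\tilde P,\tilde Q):=(\tilde P-\tilde Q)\bigl(x(\tilde P,\tilde Q)\bigr)=0.$$
At $(P,Q)$, evaluating at $x(z)$, the differentials are
\begin{equation}\label{differentials}
d\Delta=\delta P-\delta Q,\qquad dx=-\frac{(\delta P-\delta Q)'}{(P-Q)''}.
\end{equation}
For given $P\in\M_z$, ordinary contact is an open dense condition on $Q\in\M_z$. Since $\Phi$ is a homeomorphism between pencils, $Q$ can be chosen so that the contact of $\Phi P$ and $\Phi Q$ at $\psi(z)$ is ordinary too. We then say that the contact is \emph{doubly ordinary}.

\begin{proof}[Proof of Theorem \ref{rigid}]
Fix $Z\in\M$ and distinct $x_0,\dots,x_n\in I_Z$. For each $i$ make the following construction. Choose $Y$ in doubly ordinary contact with $Z$ over $x_i$. Choose distinct $s_1,\dots,s_{n-1}\in I_Y\setminus\{x_i\}$, and solutions $A_k$ in doubly ordinary contact with $Y$ over $s_k$. By \eqref{hermite} and \eqref{differentials}, for $\tilde Z$ near $Z$ the $n$ equations
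$$\Delta(\tilde Y,A_1)=\dots=\Delta(\tilde Y,A_{n-1})=\Delta(\tilde Y,\tilde Z)=0$$
have a unique solution $\tilde Y$ near $Y$, and it depends smoothly on $\tilde Z$. Define $\rho_i(\tilde Z)=x(\tilde Y,A_1)$.

At $Z$, differentiation gives $\delta Y=\delta Z(x_i)\,v$, where $v$ is the variation of $Y$ that vanishes at the $s_k$ and equals $1$ at $x_i$. By (S2), $v'(s_1)\ne0$. So $d\rho_i$ is a nonzero multiple of the functional $\delta Z\mapsto\delta Z(x_i)$. Therefore any $n$ of the functions $\rho_0,\dots,\rho_n$ are local coordinates at $Z$.

The same construction, applied to the images of all these objects, gives functions $\rho'_0,\dots,\rho'_n$ near $\Phi Z$ with the same property. As $\Phi$ and $\psi$ are continuous, $\Phi\tilde Y$ is close to $\Phi Y$, and it touches the $\Phi A_k$ and $\Phi\tilde Z$ near the original points of contact. So it is the local solution of the corresponding equations. It follows that
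$$\rho_i'\circ\Phi=h_i\circ\rho_i,\qquad h_i(s)=x\bigl(\psi(j^1_sA_1)\bigr),$$
where $A_1$ is the solution chosen for the index $i$. The functions $h_i$ are continuous and injective. Hold all but three of the $\rho_i$ at their values at $Z$. The remaining three trace out a surface to which Lemma \ref{web} applies. Hence each $h_i$ is smooth near $\rho_i(Z)$, and $\Phi$ is smooth near $Z$. By symmetry $\Phi$ is a diffeomorphism.

Given $z\in\T$, choose $P,Q\in\M_z$ in doubly ordinary contact. Extend them to smooth families $P(w),Q(w)\in\M_w$ for $w$ near $z$. By continuity, $\psi(w)$ is the $1$-jet of $\Phi P(w)$ at $x(\Phi P(w),\Phi Q(w))$. So $\psi$ is smooth, and likewise $\psi^{-1}$. The tangents to $\gamma_P$ and $\gamma_Q$ span the contact plane at $z$, and $\psi$ takes these curves to contact curves. Thus $\psi$ is a contact equivalence. Its uniqueness is part of Proposition \ref{points}.
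\end{proof}

\section{The global problem}\label{Global}
We turn to the equations \eqref{EG}, for which $\T=\R^3$ and $\M\cong\R^3$. Let $X_G$ be the bipartite graph whose vertices are the \emph{points} $z\in\T$ and the \emph{curves} $P\in\M$, with $z$ adjacent to $P$ when $z\in\gamma_P$. Isomorphisms and embeddings will always preserve the two sorts. Every vertex has $\cc$ neighbors.

The graph is connected. Indeed, its edges are the points of $J^2$, and edges on one integral curve of the total derivative, or of $\partial/\partial y''$, share a vertex. These two fields generate $TJ^2$ under brackets, so Chow's theorem applies.

A vertex has three coordinates and an edge imposes two equations. Accordingly, for disjoint sets of vertices $B,Y$ in a bipartite graph, with $B$ finite, put
$$\delta(B/Y)=3|B|-2e(B)-2e(B,Y).$$
Here $e(B)$ counts the edges inside $B$, and $e(B,Y)$ those between $B$ and $Y$. For disjoint $B,C,Y$ we have $\delta(B\cup C/Y)=\delta(B/Y)+\delta(C/Y\cup B)$.

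A \emph{primitive pattern} is a finite bipartite graph on $A\sqcup B$, with $B\neq\emptyset$ and no edges inside $A$, such that
$$\delta(B/A)=0,\qquad\delta(B'/A)>0\quad\text{for }\emptyset\ne B'\subsetneq B.$$
By parity $|B|\ge2$, so each vertex of $B$ has at most one neighbor in $A$. A \emph{placement} is an injection of $A$ into $X_G$. A \emph{copy} of $B$ over it is an extension to an injection of $A\sqcup B$ that takes edges to edges.

\begin{proposition}\label{generic}
There is a comeager set $\G_0\subset\G$ such that, for $G\in\G_0$:
\begin{enumerate}
\item $\delta(B/\emptyset)\ge0$ for every finite $B\subset X_G$;
\item every primitive pattern has at most countably many copies over any placement;
\item every primitive pattern has infinitely many pairwise disjoint copies over any placement.
\end{enumerate}
\end{proposition}

We shall pass from smooth to entire functions by Gaussian convolution. For bounded smooth $H$ on $\R^4$ put
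$$H_\mu(\zeta)=\frac{\mu^2}{\pi^2}\int_{\R^4}e^{-\mu\sum(\zeta_i-t_i)^2}H(t)\,dt.$$
This function is entire, and is bounded by $\sup|H|$ on $\R^4$. As $\mu\to\infty$ it converges to $H$ in $C^\infty_{\rm loc}(\R^4)$.

\subsection{Counting configurations}
Let $\Lambda$ be a manifold of dimension less than $m$. Let $\Psi_G:\Lambda\to\R^m$ be a smooth map whose components are built smoothly from finitely many jets of $G$ and of solutions of \eqref{EG}. It is thus defined for all bounded smooth $G$, and depends continuously on $G$ in the $C^\infty_{\rm loc}$ topologies.

\begin{lemma}\label{avoid}
Suppose that for every $G\in\G$ and every zero $\lambda$ of $\Psi_G$, the derivatives $\frac{d}{dt}\Psi_{G+tH}(\lambda)|_{t=0}$ with $H\in C_c^\infty(\R^4)$ span $\R^m$. Then $\Psi_G$ has no zeros for a comeager set of $G\in\G$.
\end{lemma}
\begin{proof}
For compact $C\subset\Lambda$, the set of $G$ with no zero in $C$ is open. To prove it dense we may start from $G$ with $\sup_{\R^4}|G|<1$. Finitely many $H_1,\dots,H_k$ give spanning derivatives at all the zeros in $C$. This remains true when they are replaced by their Gaussian convolutions for large $\mu$. Then $G+\sum t_iH_i\in\G$ for small $t$. The map $(t,\lambda)\mapsto\Psi_{G+\sum t_iH_i}(\lambda)$ is a submersion near its zeros with $t$ small and $\lambda\in C$. These zeros therefore lie in a manifold of dimension less than $k$, and for almost all small $t$ there are none.
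\end{proof}

Fix a rational number $c$. Use $(x,y,p)$ as the coordinates of a point, and the $2$-jet at $c$ as the coordinates of a curve. Take a finite bipartite graph $Z$ with $e$ edges, and prescribe rational values for $N$ of its $3|Z|$ coordinates. We claim that for a comeager set of $G$ the following holds.
\begin{itemize}
\item[$(**)$] If $3|Z|-N<2e$, there is no edge-preserving injection $Z\to X_G$ that has the prescribed coordinates and has no point over $x=c$.
\end{itemize}
Let $\Lambda$ be the manifold of injections with the prescribed coordinates and no point over $c$. Let $\Psi_G$ have the components $j^1_{x(z)}P-(y(z),p(z))$, one pair for each edge $(z,P)$. At a zero of $\Psi_G$, the points adjacent to a curve $P$ have distinct abscissae, all different from $c$. So there is a compactly supported function $v_P$, vanishing near $c$, with any prescribed $1$-jets there. Let $L_P$ be the linearization of the equation along $P$. Distinct solutions are disjoint in $J^2$, so some $H\in C_c^\infty(\R^4)$ satisfies $H(j^2_xP)=L_Pv_P(x)$ for all the curves $P$ at once. Perturbing $G$ in the direction $H$ varies each $P$ by $v_P$. Thus Lemma \ref{avoid} applies. There are only countably many cases, so $(**)$ holds in all of them on one comeager set.

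Part (1) of Proposition \ref{generic} is the case $N=0$. For part (2), note that the copies over a placement form a real-analytic set. If it is uncountable, it has a non-isolated point, and by the curve selection lemma it contains a nonconstant analytic arc. Shorten the arc so that some rational $c$ is never the abscissa of one of the points involved. Write $B=B_0\sqcup B_1$, where $B_0$ consists of the vertices that are constant along the arc. Then
$$\delta(B_1/A\cup B_0)=-\delta(B_0/A)\le0.$$
Some coordinate of a vertex of $B_1$ takes infinitely many rational values along the arc. Each vertex of $B_1$ takes any given position only finitely often on a compact subarc. Hence, for any $N$, there are $N$ disjoint copies of $B_1$ over $A\cup B_0$ in each of which that coordinate is rational. Together with $A\cup B_0$ they form a configuration $Z$ with
$$3|Z|-2e\le3|A|+\delta(B_0/A).$$
For large $N$ this contradicts $(**)$.

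\subsection{Constructing configurations}
For part (3) it suffices to find one copy, since earlier copies can be added to $A$ as isolated vertices. A copy solves $3|B|$ equations in $3|B|$ unknowns. Call it \emph{regular} if the Jacobian is invertible. Fix a primitive pattern and a compact set $K$ of placements, with curves given by their $2$-jets at $0$. The existence of a regular copy over every placement in $K$ is an open condition on bounded smooth functions $G$, in the $C^\infty_{\rm loc}$ topology. Countably many such $K$ exhaust the placements. So it is enough to show that this condition is dense in $\G$.

{\em Reduction to a smooth perturbation.} Let $G_0\in\G$, and fix a ball $|\zeta|\le R$ in $\mathbb{C}^4$. Choose $x_*\in2\pi\mathbb{Z}$ such that $x_*-1$ exceeds $2R$ and the abscissae of all points occurring in $K$. Let $0\le\varphi(x)\le1$ be smooth, equal to $1$ for $x\le x_*-1$ and to $0$ for $x\ge x_*$. We shall find a smooth $H$, compactly supported in $x>x_*$ and with $|H|\le1$, such that $\varphi G_0+H$ satisfies the condition.

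This suffices. The functions $\varphi_\mu G_0+H_\mu$ belong to $\G$, because $|H|\le1-\varphi$. On $\R^4$ they converge to $\varphi G_0+H$, so they satisfy the condition for large $\mu$. On the complex ball they converge uniformly to $G_0$. Indeed, $1-\varphi$ and $H$ are supported in $t_1\ge x_*-1$, where $|\operatorname{Re}\zeta-t|^2-|\operatorname{Im}\zeta|^2$ is bounded below by a positive constant.

{\em Steering the solutions.} For $x\ge x_*$, describe the $2$-jet of a solution at $x$ by $u=(u_0,u_1,u_2)$, where $u_0+u_1\cos x+u_2\sin x$ has that $2$-jet. Write $\ell_x(u)\in\R^2$ for its value and first derivative at $x$. The equation becomes
$$u'=H\,\xi(x),\qquad\xi=(1,-\cos x,-\sin x),\qquad\ell_x(\xi(x))=0.$$
Identify each curve with $u(x_*)\in\R^3$. The curves of a placement in $K$, and the pencils of its points, do not depend on $H$.

Let $\Theta_1,\dots,\Theta_k$ be diffeomorphisms of $\R^3$, each isotopic to the identity with compact support. Choose a vector field $g(t,u)$, compactly supported in $t>0$, whose flow from time $0$ to time $i$ is $\Theta_i$. For $\varepsilon=1/(2\pi\nu)$, with $\nu$ a large integer, put
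$$H=\varepsilon\,\chi(x)\cdot g\bigl(\varepsilon(x-x_*),u\bigr),\qquad\chi=(1,-2\cos x,-2\sin x).$$
The periodic matrix $\xi\chi^T$ has mean value the identity. Apply first-order averaging to the system and to its variational equation; that is, integrate by parts against a bounded primitive of $\xi\chi^T-\mathrm{Id}$ and use Gronwall's inequality. With $x_i=x_*+2\pi\nu i$, the map $u(x_*)\mapsto u(x_i+s)$ then converges to $\Theta_i$ in $C^1$ as $\nu\to\infty$, uniformly for $|s|\le1$. Since $\ell_x(u')=0$, the $1$-jet of the solution $P$ at $x_i+s$ converges to $\ell_s(\Theta_iP)$ in $C^1$, locally uniformly, as a function of $(s,P)$.

It therefore suffices to solve a model problem. Fix a placement in $K$. A curve of the pattern is allowed to move in a manifold of dimension $\kappa(P)$. If $P\in A$ it is fixed, and $\kappa=0$. If $P\in B$ has a neighbor in $A$ it moves in the pencil of that point, and $\kappa=1$. Otherwise it is free, and $\kappa=3$. We want diffeomorphisms $\Theta_z$, one for each point $z\in B$, such that the system
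\begin{equation}\label{model}
\ell_{s_z}(\Theta_zP)=(y_z,p_z)\qquad\text{for all edges }(z,P)\text{ with }z\in B
\end{equation}
has a regular solution, with distinct curves and with $s_z=0$.

Suppose that this can be done. The same $\Theta_z$ then serve on a compact neighborhood of the placement in $K$. Cover $K$ by finitely many such neighborhoods, and list all the diffeomorphisms used as $\Theta_1,\dots,\Theta_k$. For large $\nu$, the implicit function theorem gives a regular copy over every placement in $K$. Its points lie near distinct abscissae $x_i$, so they are distinct from one another and from the points of $A$.

{\em The model problem.} Choose the curves of $B$ in their manifolds, distinct from one another and from those of $A$. At finitely many points of $\R^3$, the diffeomorphism $\Theta_z$ can be given any distinct values and any orientation-preserving differentials. Let it send the neighbors $P$ of $z$ to points $(q_{zP},-q_{zP},0)$, with distinct numbers $q_{zP}$. Then $s_z=y_z=p_z=0$ solves \eqref{model}. The linearized system is
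$$\alpha_{zP}(\dot P)=\dot y_z,\qquad\beta_{zP}(\dot P)+q_{zP}\dot s_z=\dot p_z,$$
where $(\alpha_{zP},\beta_{zP}):\R^3\to\R^2$ can be any surjective linear map. The system is square, because $\delta(B/A)=0$. Its determinant is a polynomial in the $\alpha$ and $\beta$. It is enough to make it nonzero for one choice, surjective or not.

Call the two displayed equations those of the first and second kind. Give each curve $\kappa(P)$ slots. Give each point of $B$ one slot of the first kind and two of the second. We match the equations to the slots, assigning each equation either to a slot of its curve or to a slot of its kind at its point.

To verify Hall's condition, take a set of equations. Let $\mathcal{C}$ be the set of curves involved, and let $d_z$ be the number of neighbors of $z$ in $\mathcal{C}$. The number of these equations at $z$ exceeds the number of slots available to them at $z$ by at most $(d_z-1)^++(d_z-2)^+$. This is $2d_z-3$ if $d_z\ge2$, and is zero otherwise. Let $B'$ consist of $\mathcal{C}\cap B$ and the points of $B$ with $d_z\ge2$. The inequality $\delta(B'/A)\ge0$ gives
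$$\sum_{d_z\ge2}(2d_z-3)\le\sum_{P\in\mathcal{C}}\kappa(P).$$
So Hall's condition holds, and there is a perfect matching.

Identify the slots of $P$ with linear coordinates for $\dot P$. For an equation matched to such a slot, let its $\alpha$ or $\beta$ restrict to that coordinate. For the other equations let it be zero. The equations matched to $z$ then force $\dot y_z=\dot s_z=\dot p_z=0$, because the $q_{zP}$ are distinct. The remaining equations force $\dot P=0$. The determinant is nonzero, and Proposition \ref{generic} is proved.

\subsection{Isomorphisms}
Let $X=X_G$ with $G\in\G_0$. A subset $Y\subset X$ is \emph{strong} if $\delta(B/Y)\ge0$ for every nonempty finite $B$ disjoint from it. It is \emph{closed} if the inequality is always strict. The empty set is strong, by Proposition \ref{generic}(1).

A \emph{block} over a strong set $Y$ is a minimal nonempty finite $B\subset X\setminus Y$ with $\delta(B/Y)=0$. Together with the set $A$ of its neighbors in $Y$, it forms a primitive pattern. The \emph{type} of the block is $A$ together with the isomorphism class of this pattern over $A$. The identity
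$$\delta(B\cup C/Y)+\delta(B\cap C/Y)=\delta(B/Y)+\delta(C/Y)-2e(B\setminus C,C\setminus B)$$
shows that distinct blocks are disjoint and have no edges between them. By additivity of $\delta$, the union $Y^+$ of $Y$ and all its blocks is strong.

Put $Y_0=Y$ and $Y_{j+1}=Y_j^+$, and let $\overline Y=\bigcup Y_j$. This set is closed, since a nonempty finite set outside it with $\delta=0$ would contain a block over some $Y_j$. By Proposition \ref{generic}(2), $|\overline Y|\le|Y|+\aleph_0$.

If $W$ is closed and $v\notin W$ has a neighbor in $W$, then that neighbor is unique and $\delta(v/W)=1$. It follows that $W\cup\{v\}$ is strong.

\begin{lemma}\label{count}
Let $Y=W\cup\{v\}$ be as above, and put $Y_{-1}=W$. Let $j\ge0$. Consider a primitive pattern over a set $A\subset Y_j$, in which every vertex of $A$ has a neighbor. The number of blocks over $Y_j$ of this type is $0$ if $A\subset Y_{j-1}$, and is $\aleph_0$ otherwise. For $Y=\emptyset$ the same holds when $j\ge1$, and for $j=0$ each primitive pattern with $A=\emptyset$ gives $\aleph_0$ blocks.
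\end{lemma}
\begin{proof}
If $A\subset Y_{j-1}$, a block of this type would already be a block over $Y_{j-1}$. This is impossible, because it is disjoint from $Y_j$ and because $W$ is closed.

Otherwise pick $a\in A\setminus Y_{j-1}$. It has only finitely many neighbors in $Y_j$, being either $v$ or a member of a block over $Y_{j-1}$. Every copy contains a neighbor of $a$. So among infinitely many disjoint copies, only finitely many lie in $Y_j$.

Let $B$ be a copy that does not lie in $Y_j$. If $B_1=B\cap Y_j$ were nonempty, then $\delta(B\setminus B_1/Y_j)$ would be at most minus the value of $\delta(B_1/A)$ in the pattern. This is negative, whereas $Y_j$ is strong. So $B$ is disjoint from $Y_j$. For the same reason there are no edges inside $B$, or from $B$ to $Y_j$, other than those of the pattern. Hence $B$ is a block of the given type, and the count follows from Proposition \ref{generic}(2) and (3). The last argument also covers $Y_j=\emptyset$.
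\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Let $X$ and $X'$ come from two members of $\G_0$, possibly equal. An isomorphism between the subgraphs induced on $Y_j$ and $Y'_j$ extends to $Y_{j+1}$ and $Y'_{j+1}$ whenever corresponding types have equally many blocks. So Lemma \ref{count} gives an isomorphism between the sets $\overline\emptyset$ in the two graphs. These sets are nonempty, since the complete bipartite graph $K_{3,3}$ is a primitive pattern over $\emptyset$.

Now let $f:W\to W'$ be an isomorphism between nonempty closed sets of cardinality less than $\cc$. Let $v\notin W$ be adjacent to $w\in W$. There are $\cc$ vertices $v'\notin W'$ adjacent to $f(w)$. For any one of them, Lemma \ref{count} extends $f$ to an isomorphism
$$\overline{W\cup\{v\}}\longrightarrow\overline{W'\cup\{v'\}},\qquad v\mapsto v'.$$
The same applies to $f^{-1}$. The graphs are connected, so finitely many such steps bring any given vertex into the domain or the range.

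Enumerate both graphs in order type $\cc$, and proceed by transfinite recursion. At stage $\alpha$, first make one step for which two alternative choices of $v'$ are allowed. Then bring in the $\alpha$th vertex of each graph. At limit stages take unions; a union of a chain of closed sets is closed. The sets at stage $\alpha$ have cardinality at most $|\alpha|+\aleph_0<\cc$. The recursion produces $2^{\cc}$ distinct isomorphisms $X\to X'$.

Each of these restricts to an isomorphism of incidence graphs. Distinct points have distinct pencils, because $\delta(K_{2,7}/\emptyset)<0$. So the restrictions are distinct. There are only $\cc$ Borel maps of $\R^3$, and (1) and (2) follow.

For (3), fix $G_0$ and an integer $k$. Apply a local contact transformation to the equation of $G_0$. The $k$-jet of the new right-hand side at the image point is a smooth function of the source point in $J^2$ and the $(k+2)$-jet of the transformation of $J^1$. These data range over a manifold $\Lambda$ of dimension $O(k^3)$, namely all such pairs for which the prolongation formulas define a local diffeomorphism of $J^2$. Requiring this $k$-jet to be that of $G-y'$ imposes $\binom{k+4}{4}$ equations, which can be varied independently by perturbing $G$. For large $k$, Lemma \ref{avoid} shows that they have no solution for a comeager set of $G$. This set meets $\G_0$.
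\end{proof}

\subsection{Intermediate cases}
Theorem \ref{rigid} needs some restriction on the domain in every order. Take a linear equation of order $n$ with constant coefficients, all of whose solutions are $2\pi$-periodic. It has the same incidence graph on $J^{n-1}$ as on the strip $0<x<4\pi$. The two equations are not contact equivalent, because incident curves meet infinitely often in the first and only finitely often in the second.

The much stronger failure in Theorem \ref{wild} has been proved only for $n=3$, and its proof uses the unbounded range of $x$. We do not know whether an isomorphism of incidence graphs must be continuous when $F$ is smooth on the closure of a bounded domain but (S2) fails.

\end{document}
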